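# Fixed-Effects Gravity Equations under Dyadic Dependence: Wald Inference and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which fixed-effects gravity equations can be estimated when observations that share a unit may be arbitrarily dependent. For the exponential model with exporter and importer effects, we prove that Poisson pseudo-maximum likelihood is consistent and that its dyadic-robust Wald statistic is asymptotically $\chi^2_q$, although the estimated effects are in general inconsistent. No bias correction is needed and no convergence rate is specified. The network may be incomplete, provided its degrees grow faster than the square root of the number of units, and this threshold is sharp. We also prove that, up to shifts and rescalings, the linear and exponential mean functions are the only ones that admit a consistent estimator on every regular design. Once pair effects are added, only the linear one remains: in the exponential three-way model, dependence within exporters can make any coefficient observationally equivalent to any other. A supplement contains the proofs and a worked example.

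## 1 Introduction

In this paper we study Wald inference for gravity equations with exporter and importer fixed effects, when any two observations that involve a common country may be dependent. The effects absorb the multilateral resistances of Anderson and van Wincoop (2003), and the equation is usually estimated by the Poisson pseudo-maximum likelihood (PPML) method of Santos Silva and Tenreyro (2006). Because country shocks need not pass through equally to all partners, the errors can remain correlated within countries. Egger and Tarlea (2015) and Larch et al. (2019) accordingly cluster by country.

The available theory treats the dependence and the fixed effects separately. The dyadic-robust variance estimator of Fafchamps and Gubert (2007) and Aronow et al. (2015) is justified by Tabord-Meehan (2019) for least squares and by Graham (2020) for Poisson regression, with a fixed number of parameters. Harrison and Jacho-Chávez (2026) remove the need for a common convergence rate in the linear case, and list PPML and node fixed effects as open problems.

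With one set of effects, Wooldridge (1999) shows that PPML tolerates any dependence within a cluster. With two or three sets, Fernández-Val and Weidner (2016) and Weidner and Zylkin (2021) require independence or weak dependence across pairs, so that country effects are consistently estimated. The heavy-tail theory of Egger et al. (2026) also assumes independent pair shocks. The closest work is Pfaffermayr (2023), who shows that PPML projects out country shocks with uniform pass-through and studies the bias of clustered standard errors. We know of no limit theory for PPML with country effects under general dyadic dependence.

Our first contribution is such a theory. An estimated country effect averages observations that may all be correlated, so it does not converge, and one cannot expand around the true effects. Theorems 1 and 2 show that the usual estimator and the usual Wald test are nevertheless valid. The same statistic serves for independent pairs and for strong country-level dependence. It also serves for incomplete networks whose degrees are of larger order than $\sqrt G$, where $G$ is the number of units. Proposition 1 shows that this threshold cannot be lowered.

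Our second contribution is to show how far this robustness extends. Theorem 3 proves that the three-way model, which adds pair effects and is widely used to evaluate trade agreements, is not identified under dyadic dependence. Theorem 4 then classifies all continuous, strictly increasing mean functions. The table records when a consistent estimator exists.

| Mean function | Exporter and importer effects | With pair effects added |
|---|---|---|
| Linear | yes | yes |
| Exponential | yes | no |
| Any other, including logit and probit | no | no |

The positive results rest on three technical steps. We expand around a random fit built from the realized country totals. We show that the network reweighted by those totals stays well connected, even if many totals are zero. Finally, we bound a quadratic form in the errors of the estimated effects, which do not vanish.

Section 2 defines the model and the estimators, Section 3 states the results, and Section 4 concludes. The proofs are in the supplement.

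## 2 Model and Estimators

There are $G$ units and $N$ observations, and limits are taken as $G\to\infty$. Observation $n$ is attached to a pair $\psi(n)$ of distinct units, its dyad, and several observations may share a dyad. Let $M$ be the largest number of observations touching one unit and $\mathcal L$ the largest number on one dyad. Put $\mathbf 1_{nm}:=\mathbf 1\{\psi(n)\cap\psi(m)\neq\emptyset\}$. We write $\|\cdot\|$ for Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_{L^p}$ for moment norms. The letters $c$ and $C$ denote positive constants that do not depend on $G$.

Fixed effects are indexed by $i\in\mathcal I$, and each is *owned* by one unit. Observation $n$ carries two effects $i(n)$ and $j(n)$, one owned by each unit of $\psi(n)$. This covers exporter and importer effects, their time- or product-specific versions, and node effects in undirected networks. Let $D$ be the matrix of dummies, so that $(D\alpha)_n=\alpha_{i(n)}+\alpha_{j(n)}$. The model is
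$$
\mathbb E[y_n]=\mu_n:=\exp\{x_n'\beta+(D\alpha)_n\},\qquad u_n:=y_n-\mu_n, \tag{2.1}
$$
with $x_n\in\mathbb R^K$. We condition on the configuration, the regressors and the effects, and treat them as nonrandom.

The PPML estimator $\widehat\beta$ maximizes
$$
\sum_n(y_n\log m_n-m_n),\qquad m_n=a_{i(n)}a_{j(n)}\exp(x_n'b), \tag{2.2}
$$
over $b\in\mathbb R^K$ and $a\in[0,\infty)^{\mathcal I}$, with $0\log0=0$. Allowing $a_i=0$ amounts to dropping an effect whose outcomes are all zero. Let $\widehat\mu_n$ be the fitted values and $\widehat u_n:=y_n-\widehat\mu_n$. Let $\widehat z_n$ be the residuals from regressing $x_n$ on the dummies with weights $\widehat\mu_n$. The dyadic-robust variance estimator is
$$
\widehat V_N:=\widehat J_N^{-1}\Big(\sum_{n,m}\mathbf 1_{nm}\widehat u_n\widehat u_m\widehat z_n\widehat z_m'\Big)\widehat J_N^{-1},\qquad \widehat J_N:=\sum_n\widehat\mu_n\widehat z_n\widehat z_n'. \tag{2.3}
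$$
On a bipartite network this is the two-way estimator of Cameron et al. (2011).

Let $z_n$ be the residuals obtained with the true weights $\mu_n$, and define
$$
J_N:=\sum_n\mu_nz_nz_n',\quad S_N:=\sum_nz_nu_n,\quad \Omega_N:=\operatorname{Var}(S_N),\quad V_N:=J_N^{-1}\Omega_NJ_N^{-1}.
$$
Write $\widetilde V_N$ for (2.3) computed from $(J_N,u_n,z_n)$. The strength of dependence and the size of our remainders are measured by
$$
\Lambda_N:=\max\{1,\lambda_{\max}(\operatorname{Var}(u))\},\qquad r_N:=G(\Lambda_N/M)^{1/2}.
$$
Under the assumptions below, $\Lambda_N$ is bounded when dyads are independent, and it is never larger than $CM$. Finally, let
$$
\rho_i:=\frac{\sum_{n\text{ carries }i}y_n}{\sum_{n\text{ carries }i}\mu_n}
$$
be the realized total of effect $i$ relative to its mean.

## 3 Assumptions and Main Results

We use the following conditions.

**Assumption 1 (Dyadic dependence).** Two families of outcomes are independent whenever no unit is touched by both.

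**Assumption 2 (Moments).** For some $p\in[8,\infty]$ and all $n$, we have $y_n\ge0$, $\|y_n\|_{L^p}\le C$ and $\mu_n\ge c$.

**Assumption 3 (Identification).** $\max_n\|z_n\|\le C$ and $\lambda_{\min}(J_N)\ge cN$.

**Assumption 4 (Configuration).** $K$ is fixed and $\mathcal L\le C$. Every unit owns an effect, every effect is carried by at least $cM$ observations, and every nonzero eigenvalue of $D'D$ is at least $cM$.

Assumption 1 is the dependence condition of Harrison and Jacho-Chávez (2026). It requires neither exchangeability nor a latent-variable representation. Assumption 2 relaxes their bounded support and permits zeros. The bound on $z_n$ in Assumption 3 follows from bounded regressors when $M\ge cG$; see Appendix SM.B. Assumption 4 is a connectivity condition of the kind studied by Jochmans and Weidner (2019). It allows the effects to form several connected groups, such as one for each year.

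**Theorem 1.** *Let Assumptions 1–4 hold and $M^2/G\to\infty$. Then:*

*(a) with probability tending to one, (2.2) has a maximizer, and $\widehat\beta$ and $\widehat\mu$ are unique;*

*(b) $\widehat\beta-\beta=J_N^{-1}\{S_N+O_p(r_N)\}$ with $r_N=o\{(\Lambda_NN)^{1/2}\}$, and in particular*
$$\|\widehat\beta-\beta\|=O_p\{(\Lambda_N/N)^{1/2}\}=O_p(G^{-1/2});$$

*(c) $\widehat\mu_n=\mu_n\rho_{i(n)}\rho_{j(n)}\{1+o_p(1)\}$, uniformly in $n$.*

Part (c) says that PPML estimates $\alpha_i+\log\rho_i$ rather than $\alpha_i$. Under country-level dependence $\rho_i$ remains random in the limit, as in Appendix SM.B, so the fitted values are inconsistent. Part (b) says that this does not harm $\widehat\beta$, for two reasons. Terms linear in $\rho_i-1$ cancel from the score because $z_n$ is orthogonal to the dummies. The remaining products $(\rho_i-1)(\rho_j-1)$ involve two different units, and so have means close to zero.

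Now let $R_N$ be any nonrandom $K\times q$ matrix of full column rank. Without loss of generality its columns are orthonormal. Put
$$
\mathcal V_N:=R_N'V_NR_N,\qquad \widehat{\mathcal V}_N:=R_N'\widehat V_NR_N,\qquad \lambda_N:=N^2\lambda_{\min}(\mathcal V_N).
$$
Up to constants, $\lambda_N$ is the smallest score variance among the tested directions. The Wald statistic for $H_0:R_N'\beta=\mathbf r$ is
$$
W_N:=(R_N'\widehat\beta-\mathbf r)'\widehat{\mathcal V}_N^{-1}(R_N'\widehat\beta-\mathbf r).
$$
We set it to zero if $\widehat\beta$ is undefined or $\widehat{\mathcal V}_N$ is not positive definite.

**Assumption 5 (Variance accumulation).** $\lambda_N\ge cN$ and $\epsilon_N:=r_N^2/\lambda_N\to0$.

**Assumption 6 (Gaussian score).** Either (i) $\lambda_N/(N+G^{2/p}M^2)\to\infty$, or (ii) distinct dyads are mutually independent.

Both conditions restrict $V_N$ only in the tested directions, and those directions may converge at different rates. The conditions hold in the two leading cases as soon as $M^2/G\to\infty$:

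- independent dyads, with $\lambda_N\ge cN$;
- strong country-level dependence, with $\lambda_N\ge cGM^2$.

When $M\ge cG$, they also hold whenever $\lambda_N/G^{2+2/p}\to\infty$. For comparison, Harrison and Jacho-Chávez (2026) require $\lambda_{\min}(\Omega_N)/G^{5/2}\to\infty$ on such networks, without fixed effects. Some condition like Assumption 6 is needed even for a sample mean, whose limit can be non-Gaussian (Menzel, 2021; Davezies et al., 2025).

**Theorem 2.** *Let Assumptions 1–5 hold. Then:*

*(a) both $\mathcal V_N^{-1/2}R_N'(\widehat\beta-\beta-J_N^{-1}S_N)$ and $\mathcal V_N^{-1/2}R_N'(\widehat V_N-\widetilde V_N)R_N\mathcal V_N^{-1/2}$ are $O_p(\epsilon_N^{1/2})$.*

*If Assumption 6 also holds, then:*

*(b) $\mathcal V_N^{-1/2}R_N'(\widehat\beta-\beta)\to_dN(0,I_q)$;*

*(c) $\mathcal V_N^{-1/2}\widehat{\mathcal V}_N\mathcal V_N^{-1/2}\to_pI_q$;*

*(d) under $H_0$, $W_N\to_d\chi^2_q$.*

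Part (a) says that estimating order $G$ effects, inconsistently, has no first-order cost for either the estimator or its standard errors. It does not require a Gaussian limit. Since the effects are arbitrary, the theorem can also be applied conditionally on any country shocks that they absorb.

Assumption 5 implies $M^2/G\to\infty$. The next result shows that this requirement is sharp.

**Proposition 1.** *Let $M$ be even, with $M/\log G\to\infty$ and $G/M^2\to\kappa\in(0,\infty]$, and let $G$ run through multiples of $2M$. There is a model with $K=q=1$ and bounded outcomes that satisfies Assumptions 1–4 and 6(i), and has $\epsilon_N=4G/M^2$, in which under $H_0$:*

- *if $\kappa<\infty$, $W_N$ converges in distribution to a $\chi^2_1$ variable with noncentrality $\kappa/32$;*
- *if $\kappa=\infty$, $W_N\to_p\infty$.*

We next ask which other specifications can be estimated. Consider the complete directed panel with a fixed number $T$ of periods, and the model
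$$
\mathbb E[y_{ght}]=F(x_{ght}'\beta+\alpha^O_{gt}+\alpha^D_{ht}+\eta_{gh}),\qquad g\ne h,\quad t=1,\dots,T, \tag{3.1}
$$
where $F:\mathbb R\to\mathbb R$ is known, continuous and strictly increasing. The *two-way* model has $\eta\equiv0$. The *three-way* model has unrestricted pair effects $\eta_{gh}$ and $T\ge2$. Fix any family $\{Q_m\}$ of distributions on the closure of $F(\mathbb R)$ such that $Q_m$ has mean $m$ and an eighth moment locally bounded in $m$. Poisson and Bernoulli distributions are examples.

**Theorem 3.** *Consider the three-way model with $F=\exp$ and any regressors satisfying $\|x_{ght}\|\le C_x$. For any $\beta_0\neq\beta_1$ and every $G$, there is a law $P$ of the outcomes with the following properties.*

*(a) Under $P$, (3.1) holds with coefficient $\beta_0$ and all effects zero. Different exporters are mutually independent, so Assumption 1 holds.*

*(b) $P$ is a mixture of laws under which (3.1) holds with coefficient $\beta_1$ and effects bounded by $C$, and all outcomes are mutually independent with distributions in $\{Q_m\}$.*

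*(c) Under $P$, $\Lambda_N\le C(1+G\|\beta_1-\beta_0\|)$.*

*Here $C$ depends only on $C_x$, $T$, the family $\{Q_m\}$ and a bound on $\|\beta_0\|+\|\beta_1\|$.*

Thus any estimator that is consistent under independence converges to $\beta_1$ under $P$, where the coefficient is $\beta_0$. The two may differ in sign. Weidner and Zylkin (2021) observe that overlapping effects can make PPML inconsistent, whereas the failure here applies to every estimator.

Part (c) extends the conclusion to weak dependence. A confidence set with coverage $1-\gamma$ under all the laws in (a) and (b) contains both $\beta_0$ and $\beta_1$ with $P$-probability at least $1-2\gamma$. If it is to be valid whenever $\Lambda_N\le\bar\Lambda$, with $2C\le\bar\Lambda\le G$, its worst-case diameter is therefore at least of order $\bar\Lambda/G$. An average of the errors with bounded weights has standard deviation $O(\bar\Lambda^{1/2}/G)$. So once $\bar\Lambda\to\infty$, the identification error is of larger order than the sampling error that clustering is meant to measure.

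For the classification, call a sequence of designs *regular* if the regressors are bounded and their unweighted residuals $z_n^0$ on the model's dummies satisfy $\lambda_{\min}(\sum_nz^0_nz_n^{0\prime})\ge cN$. Call $\beta$ *estimable* on it if some estimator is consistent along every sequence of laws that satisfies:

- Assumption 1, and (3.1) with a fixed coefficient and bounded effects;
- outcomes in the closure of $F(\mathbb R)$, with bounded eighth moments.

**Theorem 4.** *(a) In the two-way model, $\beta$ is estimable on every regular design if and only if $F$ is affine or $F(t)=c_0+c_1e^{c_2t}$.*

*(b) In the three-way model, $\beta$ is estimable on every regular design if and only if $F$ is affine.*

*In all other cases, $\beta$ is not estimable on any design with a single binary regressor.*

That linear and exponential regressions are special in surviving the omission of independent heterogeneity is known from Gail et al. (1984). The functional equation behind it is due to Nagumo (1930). Theorem 4 shows that the same property decides whether any consistent estimator exists under dyadic dependence, and that in the exponential case it is destroyed by pair effects.

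## 4 Discussion and Concluding Remarks

We have shown that PPML with exporter and importer effects, combined with dyadic-robust standard errors, gives valid joint tests under general dependence between observations that share a country. Its fitted effects should not be read as consistent estimates in that setting.

The three-way model is different. There, limits on dependence across pairs serve to identify the coefficient, and clustering by country cannot replace them. This does not imply that a particular published estimate is wrong. It implies that the mean specification and Assumption 1 are not enough to justify it.

Three questions remain open. The first is inference on networks with $M=O(\sqrt G)$, where Proposition 1 calls for a bias correction or another estimator. The moment conditions of Jochmans (2017) are a natural candidate, since they multiply outcomes on disjoint pairs. The second is heavy tails, which Egger et al. (2026) document in trade data and which Assumption 2 excludes. The third is whether some estimator attains the lower bound $\bar\Lambda/G$ in the three-way model.

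# Supplemental Materials

## Appendix SM.A Proofs of the Main Results

We prove the main results first and collect the lemmas afterwards, in order of first use.

**Notation.** We drop the subscript $N$ from $\Lambda,\lambda,J,S,\Omega,V,\mathcal V$ and $R$. In a sum over all $n$, the letters $i,j$ denote the two effects of $n$. In a sum over $n\ni i$, meaning the observations that carry $i$, the letter $j$ denotes the other effect. The symbol $\circ$ is the entrywise product, and quotients and functions of vectors are also entrywise.

For nonrandom scalars $(b_n)$, let $A[b]$ be the symmetric matrix with zero diagonal whose $(i,j)$ entry is the sum of $\mu_nb_n$ over the observations carrying both $i$ and $j$. Put $A:=A[1]$ and $w:=A\mathbf 1$. Call $B=A[b]$ *admissible* if $\max_n|b_n|\le C$. Such a matrix has bounded entries, rows of squared norm at most $CM$, and $\|B\|\le CM$. When $b$ is a coordinate of $z$ we write $H:=A[b]$. The definition of $z$ gives $H\mathbf 1=0$.

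Each unit owns at most $1/c$ effects, $M\le\mathcal LG$, and each observation shares a unit with at most $2M$ observations. Hence
$$
cM\le w_i\le CM,\quad G\le|\mathcal I|\le CG,\quad cGM\le N\le GM,\quad 1\le\Lambda\le CM\le CG. \tag{SM.A.1}
$$
Put $s_N:=(\Lambda G)^{1/2}$. By (SM.A.1), both $s_N$ and $s_N^2/M$ are at most $Cr_N$. Define
$$
\xi:=\rho-\mathbf 1=(D'u)/w,\qquad \mu_n^*:=\mu_n\rho_i\rho_j,\qquad \omega_i:=M^{-1}\sum_{n\ni i}(1+y_n^2).
$$
Write $\|h\|_\omega^2:=\sum_i\omega_ih_i^2$ and $\|h\|_\rho^2:=\sum_i\rho_ih_i^2$. By Cauchy–Schwarz, $1+\rho_i^2\le C\omega_i$. In particular $1$, $\rho_i^{1/2}$, $\rho_i$ and $|\xi_i|$ are all at most $C\omega_i^{1/2}$.

Let $\Phi:=A\operatorname{diag}(\xi/w)A$ and $\kappa_N:=(G/M^2)^{1/8}$. For a large constant $C$, let $\mathcal G_N$ be the event
$$
\|A\xi\|_\infty\le\kappa_NM,\qquad \|A\omega\|_\infty\le CM,\qquad \sum_{i,k}\omega_i\rho_k\Phi_{ik}^2\le\kappa_N^2M^2 .
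$$
On $\mathcal G_N$, for large $G$, we have $cM\le(A\rho)_i\le CM$ and $\sum_i\omega_i\le CG$. Moreover, for every vector $h$,
$$
\|A(\omega^{1/2}\circ h)\|_\omega\le CM\|h\|, \tag{SM.A.2}
$$
$$
\sum_n(1+y_n^2+\rho_i^2\rho_j^2)(h_i^2+h_j^2)\le CM\|h\|_\omega^2. \tag{SM.A.3}
$$
For the first, multiply $\{A(\omega^{1/2}\circ h)\}_i^2\le(A\omega)_i\sum_jA_{ij}h_j^2$ by $\omega_i$ and sum over $i$. For the second, use $\sum_{n\ni i}\rho_j^2\le C(A\omega)_i$.

### Proof of Theorem 1

By Lemma SM.A.1(d) we may work on $\mathcal G_N$.

*Step 1: reparametrization.* If $\rho_i>0$, a finite value of (2.2) requires $a_i>0$. If $\rho_i=0$, all outcomes carrying $i$ vanish. Then $a_i=0$ is strictly optimal, because $(A\rho)_i>0$ gives $i$ a neighbor $j$ with $\rho_j>0$. Since $x_n-z_n$ lies in the span of the dummies, it suffices to consider the fits
$$
m_n=\mu_n^*e^{\Delta_n},\qquad \Delta_n:=z_n'\tau+(D\phi)_n,\qquad \tau:=b-\beta .
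$$
Up to a constant, the criterion is
$$
\ell(\tau,\phi):=\sum_n(y_n\Delta_n-\mu_n^*e^{\Delta_n}).
$$
Call $n$ *active* if $\mu_n^*>0$. Inactive observations have $y_n=0$ and drop out. The function $\ell$ is concave and bounded above, and it is strictly concave in the active $\Delta_n$.

Fix $t>0$ and let $\mathcal B_t:=\{\|\tau\|\le t(\Lambda/N)^{1/2}\}$. On this ball $G^{1/2}\|\tau\|\le Cs_N/M$. The bounds in Steps 2 and 3 are uniform over $\mathcal B_t$, with constants that may depend on $t$.

*Step 2: the effects at fixed $\tau$.* Let $\mathsf e$ equal the exponential on $[-1,1]$ and continue it linearly, with matching slopes. Then $\mathsf e(\Delta_n)-1=v_n\Delta_n$ for some $v_n\in[e^{-1},e]$.

Replace the exponential in $\ell$ by an antiderivative of $\mathsf e$. The modified criterion is strongly concave in the active $\Delta_n$, which range over an affine space, so it has a maximizer $\phi$. For $\rho_i>0$, the first-order condition divided by $\rho_i$ reads
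$$
\sum_{n\ni i}\mu_n\rho_j\,\mathsf e(\Delta_n)=w_i .
$$
For $\rho_i=0$ we define $\phi_i$ by the same equation. This is possible because the left side increases from $-\infty$ to $\infty$ in $\phi_i$ and otherwise involves only coordinates with $\rho_j>0$. Subtracting $(A\rho)_i$ gives, for every $i$,
$$
\sum_{n\ni i}v_n\mu_n\rho_j(D\phi)_n=f_i:=-(A\xi)_i-\sum_{n\ni i}v_n\mu_n\rho_jz_n'\tau .
$$
Here $|f_i|\le|(A\xi)_i|+CM\|\tau\|$. Thus $\|f\|_\infty=o(M)$, and $\|f\|_\omega=O_p(s_N)$ by Lemma SM.A.1(c). After subtracting an element of $\ker D$ from $\phi$, Lemma SM.A.2 gives
$$
\|\phi\|_\omega=O_p(s_N/M),\qquad \|\phi\|_\infty=o(1)+O_p(s_N/M^{3/2})=o_p(1), \tag{SM.A.4}
$$
because $s_N/M^{3/2}\le CG^{1/2}/M$.

Hence $\max_n|\Delta_n|=o_p(1)$. With probability tending to one, $\phi$ therefore solves the unmodified first-order conditions, and by concavity it maximizes $\ell(\tau,\cdot)$.

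*Step 3: the profile score.* Put $a:=\rho\circ e^\phi$. Then $a-\mathbf 1=\xi+\zeta$, where $\zeta:=\rho\circ(e^\phi-\mathbf 1)$ satisfies $\|\zeta\|\le C\|\phi\|_\omega=O_p(s_N/M)$. For admissible $B=A[b]$, Lemmas SM.A.1(c) and SM.A.3 give $\|B(a-\mathbf 1)\|=O_p(s_N)$ and
$$
(a-\mathbf 1)'B(a-\mathbf 1)=\xi'B\xi+2\zeta'B\xi+\zeta'B\zeta=O_p(r_N+s_N^2/M)=O_p(r_N).
$$
We also have the identity
$$
\sum_n\mu_nb_n(a_ia_j-1)=\mathbf 1'B(a-\mathbf 1)+\tfrac12(a-\mathbf 1)'B(a-\mathbf 1).
$$
The first term on the right is zero when $B=H$, and is $O_p(G^{1/2}s_N)$ in general. Taking for $b_n$ the entries of $z_n$ and of $z_nz_n'$, we obtain
$$
\sum_n\mu_nz_n(a_ia_j-1)=O_p(r_N),\qquad \sum_n\mu_na_ia_jz_nz_n'=J+O_p(G\Lambda^{1/2}). \tag{SM.A.5}
$$
By (SM.A.3), $\sum_n\mu_na_ia_j\le CN$. Expanding $e^{z_n'\tau}$ therefore yields
$$
\Psi(\tau):=\sum_nz_n(y_n-\mu_na_ia_je^{z_n'\tau})=S-J\tau+O_p\big(r_N+G\Lambda^{1/2}\|\tau\|+N\|\tau\|^2\big).
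$$
On $\mathcal B_t$ the last two remainders are $O\{\Lambda(G/M)^{1/2}\}$ and $O(\Lambda)$, and both are $O(r_N)$ by (SM.A.1). Thus
$$
\Psi(\tau)=S-J\tau+O_p(r_N). \tag{SM.A.6}
$$

*Step 4: conclusion.* The profile $\ell^*(\tau):=\sup_\phi\ell(\tau,\phi)$ is finite and concave. At $\tau\in\mathcal B_t$ the supremum is attained, so every supergradient of $\ell^*$ equals $\Psi(\tau)$.

We have $\mathbb E\|S\|^2\le C\Lambda N$ and $r_N/(\Lambda N)^{1/2}\le CG^{1/2}/M\to0$. By (SM.A.6) and Assumption 3, we can choose $t$ so that $\tau'\Psi(\tau)<0$ on the whole boundary of $\mathcal B_t$, with limiting probability as close to one as we wish. On that event $\ell^*$ has a global maximizer $\widehat\tau$ inside $\mathcal B_t$, and $\Psi(\widehat\tau)=0$.

The maximizing active $\Delta_n$ are unique, so $\widehat\mu$ is unique and the maximizing $\tau$ form an affine set. This set misses the boundary of $\mathcal B_t$, so it is a single point. This proves (a). Equation (SM.A.6) gives (b), and $\max_n|\Delta_n|=o_p(1)$ gives (c). ∎

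### Proof of Theorem 2

Since $\lambda\le C\Lambda N$, we have $\epsilon_N\ge cG/M^2$, so Theorem 1 applies. The first claim in (a) follows from Theorem 1(b) and $\|\mathcal V^{-1/2}\|=N\lambda^{-1/2}$. From now on $\tau$, $\phi$ and $\Delta_n$ are evaluated at the maximizer.

*Step 1: the estimated residual regressors.* Fix a coordinate of $z$ and write $\widehat z=z-D\pi$. The normal equations, divided by $\rho_i>0$, are
$$
\sum_{n\ni i}e^{\Delta_n}\mu_n\rho_j(D\pi)_n=f_i:=(H\xi)_i+\sum_{n\ni i}\mu_n\rho_j(e^{\Delta_n}-1)z_n ,
$$
where we used $H\rho=H\xi$. For $\rho_i=0$, define $\pi_i$ by this equation. That affects only observations with $\widehat\mu_n=\widehat u_n=0$.

The last sum is bounded in absolute value by $CM(\|\tau\|+|\phi_i|)+C\{A(\rho\circ|\phi|)\}_i$. Lemma SM.A.1(c), (SM.A.2) and (SM.A.4) give $\|f\|_\omega=O_p(s_N)$. By Lemma SM.A.2 we may therefore take
$$
\|\pi\|_\omega=O_p(s_N/M).
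$$
Below, $(D\pi)_n\in\mathbb R^K$ collects all coordinates. By orthogonality, (SM.A.3) and (SM.A.5),
$$
\widehat J=\sum_n\widehat\mu_nz_nz_n'-\sum_n\widehat\mu_n(D\pi)_n(D\pi)_n'=J+O_p\big(G\Lambda^{1/2}+N\|\tau\|+s_N^2/M\big)=J+O_p(G\Lambda^{1/2}).
$$
So $\Pi:=NJ^{-1}R$ and $\widehat\Pi:=N\widehat J^{-1}R$ satisfy $\|\Pi\|\le C$ and $\|\widehat\Pi-\Pi\|=O_p(\Lambda^{1/2}/M)=o_p(1)$.

*Step 2: unit and dyad sums.* Let $S_g$ and $S_d$ be the sums of $z_nu_n$ over the observations touching unit $g$ and over those on dyad $d$. Define $\widehat S_g$ and $\widehat S_d$ likewise from $\widehat z_n\widehat u_n$. We have
$$
\widehat z_n\widehat u_n-z_nu_n=-z_n\mu_n(\rho_i\rho_j-1)+e_n,\qquad e_n:=-(D\pi)_n\widehat u_n-z_n\mu_n^*(e^{\Delta_n}-1).
$$
Since $\widehat u_n^2\le C(y_n^2+\rho_i^2\rho_j^2)$, inequality (SM.A.3) and the bounds on $\pi$, $\phi$ and $\tau$ give $\sum_n\|e_n\|^2=O_p(s_N^2/M)$.

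For the leading term, coordinate by coordinate,
$$
\sum_{n\ni i}z_n\mu_n(\rho_i\rho_j-1)=\rho_i(H\xi)_i,
$$
and $\|\rho\circ H\xi\|\le C\|H\xi\|_\omega=O_p(s_N)$. Also $\rho_i\rho_j-1=\xi_i\rho_j+\xi_j$, so by Lemma SM.A.1(b),
$$
\sum_n(\rho_i\rho_j-1)^2\le CM\|\xi\|^2=O_p(s_N^2).
$$
A unit owns boundedly many effects and touches at most $M$ observations, and a dyad carries boundedly many observations. Therefore
$$
\sum_g\|\widehat S_g-S_g\|^2+\sum_d\|\widehat S_d-S_d\|^2=O_p(s_N^2).
$$
Moreover, $\mathbb E(\sum_g\|S_g\|^2+\sum_d\|S_d\|^2)\le C\Lambda N$ and $(\Lambda/M^2)\Lambda N\le Cs_N^2$. Combining this with Step 1,
$$
\sum_g\|\widehat\Pi'\widehat S_g-\Pi'S_g\|^2+\sum_d\|\widehat\Pi'\widehat S_d-\Pi'S_d\|^2=O_p(s_N^2)=O_p(\lambda\epsilon_N). \tag{SM.A.7}
$$

*Step 3: conclusion.* Two observations share two units exactly when they have the same dyad. As in Harrison and Jacho-Chávez (2026), this gives
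$$
N^2R'\widetilde VR=\sum_g\Pi'S_gS_g'\Pi-\sum_d\Pi'S_dS_d'\Pi ,
$$
and the same identity with hats gives $N^2\widehat{\mathcal V}$. The displayed matrix has mean $N^2\mathcal V$ by Assumption 1.

Let $\Theta:=(N^2\mathcal V)^{-1/2}$, so that $\|\Theta\|=\lambda^{-1/2}$. Then
$$
\mathbb E\sum_d\|\Theta\Pi'S_d\|^2\le CN/\lambda\le C,\qquad \mathbb E\sum_g\|\Theta\Pi'S_g\|^2=q+\mathbb E\sum_d\|\Theta\Pi'S_d\|^2\le C .
$$
Cauchy–Schwarz and (SM.A.7) now prove the second claim in (a).

Parts (b) and (c) follow from (a) and Lemma SM.A.4, by the Cramér–Wold device and polarization. Finally, under $H_0$ the statistic $W_N$ is the quadratic form of the vector in (b) in the inverse of the matrix in (c). This proves (d). ∎

### Proof of Proposition 1

Split the units into $G/(2M)$ blocks, each with $M$ exporters and $M$ importers. Observe every exporter–importer pair within a block once, and give each unit one effect. Assign signs $\sigma_g=\pm1$ that sum to zero among the exporters, and among the importers, of every block. With independent random signs $\varepsilon_g$, set
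$$
x_{gh}:=\sigma_g\sigma_h,\qquad y_{gh}:=1+\tfrac14\varepsilon_g(1+x_{gh}).
$$
Then $\beta=0$, $\mu\equiv1$ and $z=x$. The nonzero eigenvalues of $D'D$ are $M$ and $2M$. Direct calculation gives, for large $G$,
$$
J=N=\frac{GM}2,\quad S=\frac M4\sum_g\varepsilon_g,\quad \lambda=\Omega=\frac{GM^2}{32},\quad V=\frac1{8G},\quad \Lambda=\frac M8 ,
$$
where the sum is over exporters. So Assumptions 1–4 and 6(i) hold with $p=\infty$, and $\epsilon_N=4G/M^2$.

The fit can be computed explicitly. In a given block, let $2a_\pm$ be the mean of $\varepsilon_g$ over the exporters with sign $\pm$. The means of $y$ over the four sign cells are $1+a_+$ and $1+a_-$ on the diagonal, and $1$ off it. Let $\theta=\theta(b,a_+,a_-)$ be the unique solution of
$$
(1+a_+-\theta)(1+a_--\theta)=e^{4b}(1+\theta)^2
$$
for which all the factors are positive. Put $\nu_{\sigma\sigma}:=1+a_\sigma-\theta$ and $\nu_{+-}=\nu_{-+}:=1+\theta$. The array
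$$
m_{gh}=\frac{1+\varepsilon_g/4}{1+a_{\sigma_g}/2}\,\nu_{\sigma_g\sigma_h}
$$
has the form (2.2) and matches all row and column totals. It is therefore the profile fit at $b$, and the block contributes $M^2\theta$ to the profile score.

The function $\theta$ is smooth and strictly decreasing in $b$. It satisfies $\theta(b,0,0)=-\tanh b$ and
$$
\theta(0,a_+,a_-)=\frac{a_++a_-+a_+a_-}{4+a_++a_-}=\frac{a_++a_-}4-\frac{(a_+-a_-)^2}{16}+O(|a_+|^3+|a_-|^3).
$$
By Hoeffding's inequality, $a_\pm=o_p(1)$ uniformly over blocks. Hence $\widehat\beta\to_p0$. By the mean value theorem, $\widehat\beta$ equals $1+o_p(1)$ times the average over blocks of $\theta(0,a_+,a_-)$.

The variables $M(a_+-a_-)^2$ are independent across a growing number of blocks, with mean one and bounded variance. The average of the cubic remainder is $O_p(M^{-3/2})$. With $\bar\varepsilon$ the mean over all exporters, it follows that
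$$
V^{-1/2}\widehat\beta=\{1+o_p(1)\}\Big[(G/2)^{1/2}\bar\varepsilon-\{1+o_p(1)\}\Big(\frac G{32M^2}\Big)^{1/2}\Big],
$$
and $(G/2)^{1/2}\bar\varepsilon\to_dN(0,1)$.

It remains to show that $\widehat V/V\to_p1$. The normal equations are solved by
$$
\widehat z_{gh}=4x_{gh}\,\nu_{\sigma_g\sigma_h}^{-1}\Big/\sum_{\sigma,\sigma'}\nu_{\sigma\sigma'}^{-1}.
$$
So, uniformly in $(g,h)$,
$$
\widehat z_{gh}=x_{gh}+o_p(1),\qquad \widehat\mu_{gh}=1+\varepsilon_g/4+o_p(1),\qquad \widehat z_{gh}\widehat u_{gh}=\varepsilon_g/4+o_p(1).
$$
Consequently $\widehat J/J\to_p1$. Also $\widehat S_g=M\{\varepsilon_g/4+o_p(1)\}$ for exporters and $\widehat S_h=o_p(M)$ for importers, uniformly, while $\sum_d\widehat S_d^2=O_p(N)=o_p(\Omega)$. Thus $\widehat V/V\to_p1$, and the result follows. ∎

### Proof of Theorem 3

Put $\delta:=\|\beta_0-\beta_1\|$ and
$$
m_{ght}:=\exp\{x_{ght}'(\beta_0-\beta_1)\},\qquad \bar m_{gh}:=T^{-1}\sum_tm_{ght}.
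$$
For $\theta\in(0,1)$ and $k\in\{1,\dots,T\}$, define
$$
a_t(k):=1-\theta+\theta T\mathbf 1\{k=t\},\qquad v_{gh}(k):=\bar m_{gh}+(m_{ghk}-\bar m_{gh})/\theta .
$$
We choose $\theta$ in one of two ways.

- If $\delta$ is below a small constant, take $\theta=\delta^{1/2}$. Then $a_t(k)$ and $v_{gh}(k)$ are $1+O(\delta^{1/2})$.
- Otherwise take $\theta=1-\frac12e^{-2C_x\delta}$. Then $m_{ghk}/2\le v_{gh}(k)\le2m_{ghk}$.

In both cases $a_t(k)$ and $v_{gh}(k)$ are bounded away from zero and infinity.

Draw $k_1,k_2,\dots$ independently and uniformly from $\{1,\dots,T\}$. Given them, draw the outcomes independently from the family $\{Q_m\}$, with means
$$
\exp(x_{ght}'\beta_1)\,a_t(k_g)\,v_{gh}(k_g).
$$
Let $P$ be the unconditional law. Part (b) holds with $\alpha^O_{gt}=\log a_t(k_g)$, $\alpha^D\equiv0$ and $\eta_{gh}=\log v_{gh}(k_g)$.

Under $P$, exporters are independent, and
$$
\mathbb E[a_t(k_g)v_{gh}(k_g)]=(1-\theta)\bar m_{gh}+\theta v_{gh}(t)=m_{ght}.
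$$
So $\mathbb E_P[y_{ght}]=\exp(x_{ght}'\beta_0)$, which proves (a).

For (c), $\operatorname{Var}_P(y)$ is a bounded diagonal matrix plus the variance matrix of the conditional means. The latter is block diagonal by exporter. Each block has $T(G-1)$ diagonal entries, each at most $C\delta$, so its norm is at most $CG\delta$. ∎

### Proof of Theorem 4

*Sufficiency.* Suppose $F$ is affine. Least squares on the regressors and the dummies, after rescaling the outcome, is unbiased in either model. Its variance is $O(\Lambda/N)=O(1/G)$.

Suppose $F(t)=c_0+c_1e^{c_2t}$. Then $(y-c_0)/c_1$ is nonnegative and, in the two-way model, satisfies (2.1) with coefficient $c_2\beta$. Appendix SM.B verifies the remaining assumptions of Theorem 1, which gives consistency.

*Necessity.* Suppose a sequence of laws in the model with coefficient $\beta_0$ is a mixture of sequences in the model with coefficient $\beta_1\ne\beta_0$. By bounded convergence, an estimator consistent along the latter converges to $\beta_1$ along the mixture. Hence $\beta$ is not estimable. For exponential $F$ in the three-way model, the construction in Theorem 3 supplies such a mixture on every bounded design.

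Now let $F$ be neither affine nor exponential, and define
$$
\mathsf M(a,a'):=F^{-1}\big[\{F(a)+F(a')\}/2\big].
$$
We claim that $\mathsf M(a+t,a'+t)=\mathsf M(a,a')+t$ fails for some $a,a',t$. This is Nagumo's characterization, and we include the argument.

If the identity always held, the map $v\mapsto F\{F^{-1}(v)+t\}$ would be continuous and preserve midpoints, and so would be affine. With $f:=F-F(0)$, this means $f(a+t)=k(t)f(a)+f(t)$ for some function $k$. Exchanging $a$ and $t$ gives $k=1+c'f$ for a constant $c'$. If $c'=0$, then $f$ is additive and hence linear. Otherwise $k(a+t)=k(a)k(t)$, so $k$ is an exponential. Both cases are excluded, which proves the claim.

Choose $a,a',\beta_1$ for which the identity fails at $t=\beta_1$. Put
$$
\bar a:=\mathsf M(a,a'),\qquad \beta_0:=\mathsf M(a+\beta_1,a'+\beta_1)-\bar a\ne\beta_1 .
$$
Let the regressor be binary. Draw $\alpha_g\in\{a,a'\}$ by independent fair coins. Given them, draw the outcomes independently from $\{Q_m\}$ with means $F(\beta_1x_{ght}+\alpha_g)$. Under the mixture, exporters are independent and
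$$
\mathbb E[y_{ght}]=F(\beta_0x_{ght}+\bar a)
$$
for both values of $x_{ght}$. So $\beta$ is not estimable in either model.

Finally, regular binary designs exist in both models. One example is $x_{ght}=\mathbf 1\{g\text{ even},\ h\text{ even},\ t=1\}$. ∎

### Lemmas

Assumptions 1–4 are in force throughout.

**Lemma SM.A.1.**

*(a) If each $t_n$ is a centered function of $y_n$ with $\|t_n\|_{L^4}\le C$, then $\|\sum_nb_nt_n\|_{L^4}\le CM^{1/2}\|b\|$ for nonrandom $b$.*

*(b) For nonrandom $h$, $\mathbb E(h'\xi)^2\le C\Lambda\|h\|^2/M$ and $\|h'\xi\|_{L^4}\le C\|h\|$.*

*(c) For admissible $B$, $\mathbb E\|B\xi\|_\omega^2\le Cs_N^2$.*

*(d) If $M^2/G\to\infty$, then $\mathbb P(\mathcal G_N)\to1$.*

*Proof.* (a) Call two observations adjacent if they share a unit. A product of four $t_n$ has mean zero unless each index is adjacent to one of the other three. In that case the indices split into two adjacent pairs. Indeed, the only graph on four vertices with no isolated vertex and no perfect matching is a star. A star cannot occur, because among three dyads meeting a fourth, two meet each other. The fourth moment is thus at most
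$$
C\Big(\sum_{n,m}\mathbf 1_{nm}|b_nb_m|\Big)^2\le CM^2\|b\|^4 .
$$

(b) We have $h'\xi=b'u$ with $b=D(h/w)$, and $\|b\|^2\le C\|h\|^2/M$. Use the definition of $\Lambda$ and part (a).

(c) Write $(B\xi)_i=b'u$, where $\|b\|\le C$ and $\|b\|_\infty\le C/M$. Fix an observation $m$. The terms of $b'u$ adjacent to $m$ number at most $2M$, so their sum has bounded $L^4$ norm. The sum of the others is independent of $y_m$ and has variance at most $C\Lambda$. Hence $\mathbb E[(1+y_m^2)(B\xi)_i^2]\le C\Lambda$. Average over $m\ni i$ and sum over $i$.

(d) By (b), $\mathbb E(A\xi)_i^4\le CM^2$. A union bound shows that the first condition in $\mathcal G_N$ fails with probability at most $CG/(\kappa_N^4M^2)\to0$.

Next, $(A\omega)_i=\sum_nb_n(1+y_n^2)$ with $\|b\|\le C$, and its mean is at most $CM$. By (a) and $p\ge8$, its fourth central moment is at most $CM^2$. So the second condition fails with probability at most $CG/M^2$.

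Finally, Hölder's inequality and (b) give
$$
\mathbb E[\omega_i\rho_k\Phi_{ik}^2]\le C\|\Phi_{ik}\|_{L^4}^2\le CM^{-2}\sum_jA_{ij}^2A_{jk}^2 .
$$
The sum over $i,k$ is at most $CG$. So the third condition fails with probability at most $CG/(\kappa_N^2M^2)\to0$. ∎

**Lemma SM.A.2.** *Let $M^2/G\to\infty$. On $\mathcal G_N$, for large $G$, the following holds for all weights $v_n\in[e^{-1},e]$. If*
$$
\sum_{n\ni i}v_n\mu_n\rho_j(D\phi)_n=f_i\qquad\text{for every }i,
$$
*then, after subtracting from $\phi$ an element of $\ker D$,*
$$
\|\phi\|_\omega\le C\|f\|_\omega/M,\qquad \|\phi\|_\infty\le C\|f\|_\infty/M+C\|f\|_\omega/M^{3/2}.
$$

*Proof.* Normalize $\phi$ so that $\|\phi\|_\rho\le\|\phi-\nu\|_\rho$ for all $\nu\in\ker D$. Put $\mathcal Q:=\sum_n\mu_n^*(D\phi)_n^2$. We first show that the reweighted network is well connected, in the sense that
$$
M\|\phi\|_\rho^2\le C\mathcal Q. \tag{SM.A.8}
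$$

Define $\bar\phi:=-A(\rho\circ\phi)/(A\rho)$. By (SM.A.2), $\|\bar\phi\|_\omega\le C\|\phi\|_\rho$. The difference $\phi_i-\bar\phi_i$ is the average of $\phi_i+\phi_j$ with weights $A_{ij}\rho_j$, so Jensen's inequality gives
$$
M\|\phi-\bar\phi\|_\rho^2\le C\mathcal Q .
$$

Let $L:=\operatorname{diag}(w)+A=D'\operatorname{diag}(\mu)D$. The definition of $\bar\phi$ yields the two identities
$$
L\bar\phi=-(A\xi)\circ\bar\phi-A(\xi\circ\bar\phi)-A\{\rho\circ(\phi-\bar\phi)\},
$$
$$
A(\xi\circ\bar\phi)=-\Phi(\rho\circ\phi)-A\{\xi\circ(A\xi)\circ\bar\phi/w\}.
$$
On $\mathcal G_N$, Cauchy–Schwarz gives $\|\Phi(\rho\circ\phi)\|_\omega\le\kappa_NM\|\phi\|_\rho$. Bounding the other terms by $\|A\xi\|_\infty\le\kappa_NM$ and (SM.A.2), we obtain
$$
\|L\bar\phi\|_\omega\le CM\big(\kappa_N\|\phi\|_\rho+\|\phi-\bar\phi\|_\rho\big).
$$

Write $\bar\phi=\nu+h$ with $\nu\in\ker D$ and $h\perp\ker D$. Then $Lh=L\bar\phi$, and $\|h\|\le C\|Lh\|/M$ by Assumption 4. From $w\circ h=Lh-Ah$ and (SM.A.2), also $\|h\|_\omega\le C\|Lh\|_\omega/M$. Therefore
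$$
\|\phi\|_\rho\le\|\phi-\nu\|_\rho\le\|\phi-\bar\phi\|_\rho+C\|h\|_\omega\le C(\mathcal Q/M)^{1/2}+C\kappa_N\|\phi\|_\rho .
$$
Since $\kappa_N\to0$, this proves (SM.A.8).

Now multiply the $i$th equation of the lemma by $\rho_i\phi_i$ and sum over $i$. This gives $e^{-1}\mathcal Q\le\|\phi\|_\rho\|f\|_\rho$, and so $\|\phi\|_\rho\le C\|f\|_\omega/M$. The same equation implies
$$
cM|\phi_i|\le|f_i|+C\{A(\rho\circ|\phi|)\}_i .
$$
The vector $A(\rho\circ|\phi|)$ has $\omega$-norm at most $CM\|\phi\|_\rho$, by (SM.A.2). Its entries are at most $CM^{1/2}\|\phi\|_\rho$, by Cauchy–Schwarz and $A_{ij}\le C$. Both claims follow. ∎

**Lemma SM.A.3.** *For admissible $B$, $\mathbb E(\xi'B\xi)^2\le Cr_N^2$.*

*Proof.* Write $\xi'B\xi=\sum_{n,m}b_{nm}u_nu_m$ with symmetric coefficients $|b_{nm}|\le CM^{-2}$. The matrix $\Sigma:=\operatorname{Var}(u)$ has at most $2NM$ nonzero entries, and $\|\Sigma\|_F^2\le\Lambda\operatorname{tr}\Sigma\le C\Lambda N$. By Cauchy–Schwarz,
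$$
|\mathbb E\,\xi'B\xi|\le CM^{-2}(NM)^{1/2}(\Lambda N)^{1/2}\le Cr_N .
$$
With $\Gamma:=\operatorname{Var}(\xi)$,
$$
\operatorname{Var}(\xi'B\xi)=2\operatorname{tr}(B\Gamma B\Gamma)+\sum_{n,m,k,l}b_{nm}b_{kl}\operatorname{cum}(u_n,u_m,u_k,u_l).
$$
By Lemma SM.A.1(b), the first term is at most $C(\Lambda/M)^2\|B\|_F^2\le C\Lambda^2G/M$. A cumulant vanishes unless its four observations are connected through shared units, and there are at most $CNM^3$ such quadruples. The second term is thus at most $CN/M\le CG$. Both are at most $Cr_N^2$ by (SM.A.1). ∎

**Lemma SM.A.4.** *Let $\lambda\ge cN$ and let Assumption 6 hold. For any sequence of unit vectors $b\in\mathbb R^q$,*
$$
b'\mathcal V^{-1/2}R'J^{-1}S\to_dN(0,1),\qquad b'\mathcal V^{-1/2}R'\widetilde VR\,\mathcal V^{-1/2}b\to_p1 .
$$

*Proof.* For an observed dyad $d=\{g,h\}$, put
$$
X_d=X_{gh}:=\lambda^{1/2}b'\mathcal V^{-1/2}R'J^{-1}S_d .
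$$
Set the other entries of the symmetric $G\times G$ matrix $X$ to zero. Then $\|X_d\|_{L^p}\le C$, and $Y:=\lambda^{-1/2}\sum_dX_d$ has mean zero and variance one. Let $t:=X\mathbf 1$ and $U:=\|t\|^2$. The two statistics in the lemma are $Y$ and
$$
Z:=\Big(U-\sum_dX_d^2\Big)\Big/\lambda ,
$$
and $\mathbb EZ=1$.

*Case (ii).* Lyapunov's theorem gives the limit of $Y$. Also $\lambda Z$ is the sum of $X_dX_{d'}$ over ordered pairs of dyads that meet. Its variance is $O(NM)=o(\lambda^2)$.

*Case (i), the variance estimator.* Here $\mathbb E\sum_dX_d^2=O(N)=o(\lambda)$, so $\mathbb EU/\lambda\to1$. The largest absolute row sum $\bar X:=\max_g\sum_h|X_{gh}|$ satisfies
$$
\|\bar X\|_{L^4}\le CG^{1/p}M=o(\lambda^{1/2}).
$$
Put $f_v:=t_v^2+2(Xt)_v$. Then $\|f\|\le3\bar XU^{1/2}$ and $\|f_v\|_{L^2}\le CM^2$.

For a set $\mathcal S$ of at most three units, let $U^{\mathcal S}$ be $U$ recomputed after deleting those units. Expanding the squares,
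$$
U-U^{\mathcal S}=\sum_{v\in\mathcal S}f_v-2\sum_{h\in\mathcal S}t_h\sum_{v\in\mathcal S}X_{hv}-\sum_{h\notin\mathcal S}\Big(\sum_{v\in\mathcal S}X_{hv}\Big)^2 .
$$
The last two terms have $L^2$ norm at most $CM$.

Now $U=\sum_{g,k,l}X_{gk}X_{gl}$, and $X_{gk}X_{gl}$ is independent of $U^{\{g,k,l\}}$. At most $GM^2$ triples contribute. At most $GM$ of them have $k=l$, and counting $f_k$ twice in each of these costs $O(M^2)$. Hence
$$
\operatorname{Var}(U)=\sum_{g,k,l}\operatorname{Cov}\big(X_{gk}X_{gl},\,f_g+f_k+f_l\big)+O(GM^3)=\mathbb E\|f\|^2-\|\mathbb Ef\|^2+O(GM^3).
$$
The second equality uses $\sum_{g,k,l}X_{gk}X_{gl}(h_g+h_k+h_l)=f'h$, valid for every vector $h$.

We have $GM^3\le CN^2=o(\lambda^2)$ and
$$
\mathbb E\|f\|^2\le9\|\bar X\|_{L^4}^2\|U\|_{L^2}=o(\lambda)\{\mathbb EU+\operatorname{Var}(U)^{1/2}\}.
$$
It follows that $\operatorname{Var}(U)=o(\lambda^2)$, and so $Z\to1$ in $L^1$.

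*Case (i), the limit of $Y$.* We use the characteristic-function form of Stein's method (Tikhomirov, 1980). For $d=\{g,h\}$, let $K_d:=t_g+t_h-X_d$ be the sum over the dyads that meet $d$. Then $X_d$ is independent of $Y-\lambda^{-1/2}K_d$, and $\sum_dX_dK_d=\lambda Z$. With $\mathrm i$ the imaginary unit,
$$
\mathbb E[Ye^{\mathrm isY}]=\lambda^{-1/2}\sum_d\mathbb E\big[X_de^{\mathrm isY}(1-e^{-\mathrm isK_d/\sqrt\lambda})\big]=\mathrm is\,\mathbb E[Ze^{\mathrm isY}]+O\Big(s^2\lambda^{-3/2}\,\mathbb E\sum_d|X_d|K_d^2\Big).
$$
Since $\sum_d|X_d|K_d^2\le3\bar XU+3\sum_d|X_d|^3$, the remainder tends to zero. The characteristic function $\varphi$ of $Y$ therefore satisfies $\varphi'(s)=-s\varphi(s)+o(1)$, uniformly on compact sets. Hence $\varphi(s)\to e^{-s^2/2}$. ∎

## Appendix SM.B An Illustrative Example

Consider the complete directed panel with exporter-time and importer-time effects, a regular design, and means bounded away from zero and infinity. Here $N=TG(G-1)$, $M=2T(G-1)$ and $\mathcal L=2T$.

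*Assumption 4.* Each effect is carried by $G-1$ observations. The matrix $D'D$ has one block for each period, with eigenvalues $0$, $G-2$, $G$ and $2(G-1)$. So Assumption 4 holds, and $M^2/G\to\infty$.

*Assumption 3.* Weighted and unweighted residual sums of squares are comparable, so $\lambda_{\min}(J)\ge cN$. For the bound on $z$, fix a coordinate and write $z=x-D\pi$ with $\pi\perp\ker D$. Then $\|D\pi\|^2\le CN$, so $\|\pi\|^2\le CG$. The normal equations $w\circ\pi=D'(\mu\circ x)-A\pi$ give
$$
\|\pi\|_\infty\le C\{1+(G/M)^{1/2}\}.
$$
Thus $z$ is bounded, here and on any configuration satisfying Assumption 4 with $M\ge cG$.

*Country shocks with unequal pass-through.* Let $K=1$ and
$$
y_{ght}=\mu_{ght}\big\{1+\big(\tfrac14+c_0z_{ght}\big)\varepsilon_g\big\}e_{ght}.
$$
Here the $\varepsilon_g$ are random signs, the $e_{ght}$ are nonnegative with mean one and bounded eighth moments, and all of these variables are independent. The constant $c_0>0$ is small enough to keep the braces positive.

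Because $\sum_h\mu_{ght}z_{ght}=0$, every exporter-time total has $\operatorname{Var}(\rho_i)\ge1/16$. By Theorem 1(c), the fitted values are inconsistent. On the other hand,
$$
\Omega\ge c_0^2\sum_g\Big(\sum_{h,t}\mu_{ght}z_{ght}^2\Big)^2\ge c_0^2J^2/G\ge cG^3 .
$$
So Assumptions 5 and 6(i) hold. The estimator converges at rate $G^{-1/2}$, and the dyadic-robust Wald test has the correct asymptotic size.
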